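# A SHORT PROOF OF THE EXPLICIT FORMULA FOR THE SKOROKHOD MAP ON $[0,a]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruk, Lehoczky, Ramanan and Shreve showed that, for right-continuous paths with left limits, the Skorokhod map on $[0,a]$ factors as $\Gamma_{0,a}=\Lambda_a\circ\Gamma_0$. Here $\Gamma_0$ is reflection at the origin and

$$\Lambda_a(\phi)(t)=\phi(t)-\sup_{s\in[0,t]}\Big[(\phi(s)-a)^+\wedge\inf_{u\in[s,t]}\phi(u)\Big].$$

A short, self-contained proof of this theorem is given, including existence and uniqueness for the underlying Skorokhod problem. It rests on the observation that, on any time interval where $\phi\ge0$ oscillates by at most $a$, the supremum above collapses to a running maximum or a running minimum.

## 1. Introduction.

### 1.1. *Background.*

Reflection of a path at the origin, introduced by Skorokhod [9], amounts to adding a running maximum to the path. With a second barrier at $a>0$, the constraining terms at the two barriers depend on each other. Kruk, Lehoczky, Ramanan and Shreve [6] nevertheless found a closed formula for the reflected path. An equivalent formula, and its relation to earlier ones, is the subject of [7]. Further representations were given by Andersen and Mandjes [1] and by Slaby [10]; see also the survey [2].

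The proof in [6] introduces alternating times at which the active barrier changes. It evaluates the formula between these times by separate upper and lower bounds, and then verifies the boundary conditions by analyzing the excursions of the constrained path. Li [8] follows this route for nonlinear constraints. A second proof, which also covers moving barriers, is due to Burdzy, Kang and Ramanan [5]. They check the formula for step functions by induction and pass to the limit, using a closure theorem for an extended Skorokhod problem. They then prove that the constraining term has bounded variation, and recover the boundary conditions by differentiation of measures. An approximation argument can be shortened by assuming the existence and continuity of $\Gamma_{0,a}$, but these facts then need their own proofs.

In this paper, time is cut in advance into intervals on which the path oscillates by at most $a$, with no attempt to find out when the active barrier changes. On each interval, one identity turns the formula into a one-sided reflection. Right-continuity, bounded variation and both boundary conditions then follow together. The argument needs no approximation of paths, excursion analysis or continuity estimate, and it assumes no result about two-sided reflection.

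The ingredients have precedents. Brokate and Krejčí [4] and Brokate [3] represent the play operator of hysteresis theory locally by running maxima, for continuous inputs, in order to differentiate it; in [3] this is done on intervals of small oscillation. Identity (2.2) below is an interval version of the one-step recursion used for step functions in [5]. The uniqueness argument is Tanaka's [11]. The contribution here is to localize the explicit formula itself, jumps included, and to see that this suffices to prove the theorem.

Sections 1.2 and 1.3 contain the definitions and statements. Section 2 treats nonnegative paths, and Section 3 deduces the general case.

### 1.2. *Basic definitions.*

We write $\mathcal D[0,\infty)$ for the real functions on $[0,\infty)$ that are right-continuous and have left limits. Its nonnegative members form $\mathcal D_+[0,\infty)$, and those of finite variation on bounded intervals form $\mathcal{BV}[0,\infty)$. The nonnegative, nondecreasing members form $\mathcal I[0,\infty)$. Constraining terms $\eta$ are given the value $\eta(0-)=0$, so that the Stieltjes measure $d\eta$ has mass $\eta(0)$ at the origin. A measure is *carried by* a set if the complement of that set is null. The symbols $\wedge$ and $\vee$ stand for minimum and maximum, and $x^+\doteq x\vee0$. The number $a>0$ is fixed throughout.

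**DEFINITION 1.1** (*Skorokhod map on $[0,\infty)$*). For $\psi\in\mathcal D[0,\infty)$, set

$$\Gamma_0(\psi)\doteq\psi+\eta,\qquad\text{where}\quad\eta(t)\doteq\sup_{s\in[0,t]}[-\psi(s)]^+. \tag{1.1}$$

**DEFINITION 1.2** (*Skorokhod problem on $[0,a]$*). A pair $(\bar\phi,\bar\eta)\in\mathcal D[0,\infty)\times\mathcal{BV}[0,\infty)$ solves the *Skorokhod problem on $[0,a]$* for $\psi\in\mathcal D[0,\infty)$ if

1. $\bar\phi=\psi+\bar\eta$ and $0\le\bar\phi\le a$;
2. $\bar\eta=\bar\eta_\ell-\bar\eta_u$ for some $\bar\eta_\ell,\bar\eta_u\in\mathcal I[0,\infty)$ such that

$$d\bar\eta_\ell\ \text{ is carried by }\{\bar\phi=0\}\quad\text{and}\quad d\bar\eta_u\ \text{ is carried by }\{\bar\phi=a\}. \tag{1.2}$$

When there is exactly one solution, we write $\Gamma_{0,a}(\psi)\doteq\bar\phi$.

### 1.3. *Main results.*

For $\phi\in\mathcal D_+[0,\infty)$, define

$$C^\phi(t)\doteq\sup_{s\in[0,t]}\Big[(\phi(s)-a)^+\wedge\inf_{u\in[s,t]}\phi(u)\Big],\qquad\Lambda_a(\phi)\doteq\phi-C^\phi. \tag{1.3}$$

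**PROPOSITION 1.3.** *Let $\phi\in\mathcal D_+[0,\infty)$ and $\bar\phi\doteq\Lambda_a(\phi)$. Then $0\le\bar\phi\le a\wedge\phi$. Moreover, $C^\phi=C_u-C_\ell$ for some $C_u,C_\ell\in\mathcal I[0,\infty)$ such that $dC_u$ is carried by $\{\bar\phi=a\}$ and $dC_\ell$ is carried by $\{\bar\phi=0\}$.*

The following is Theorem 1.4 of [6], together with the assertion that $\Gamma_{0,a}$ is well defined.

**THEOREM 1.4.** *For every $\psi\in\mathcal D[0,\infty)$, the Skorokhod problem on $[0,a]$ has exactly one solution, and*

$$\Gamma_{0,a}(\psi)=\Lambda_a(\Gamma_0(\psi)).$$

## 2. Proof of Proposition 1.3.

We begin with the classical fact behind one-sided reflection: a running maximum grows only where it is attained. The standard proof is included for completeness.

**LEMMA 2.1.** *Let $f\in\mathcal D[0,\infty)$, $c\in\mathbb R$ and $I=[r,r')$, where $0\le r<r'\le\infty$. Set $h(t)\doteq c\vee\sup_{[r,t]}f$ for $t\in I$. There is a nonnegative measure $\mu$ on $I$, carried by $\{h=f\}$, such that $h(t)=c+\mu([r,t])$ for all $t\in I$.*

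PROOF. For $c<x<\sup_I h$, let $T(x)\doteq\inf\{t\in I:f(t)>x\}$. We have $f\le x$ on $[r,T(x))$, while $f(T(x))\ge x$ by right-continuity. Hence $h(T(x))=f(T(x))$, and the image $\mu$ of Lebesgue measure under the nondecreasing map $T$ is carried by $\{h=f\}$. The implications

$$x<h(t)\ \Longrightarrow\ T(x)\le t\ \Longrightarrow\ x\le h(t)$$

show that $\mu([r,t])=h(t)-c$. $\square$

Now fix $\phi\in\mathcal D_+[0,\infty)$ and write $C\doteq C^\phi$. For a nonempty bounded interval $K\subset[0,\infty)$, put

$$S(K)\doteq\sup_{s\in K}\Big[(\phi(s)-a)^+\wedge\inf_{u\in K,\,u\ge s}\phi(u)\Big],$$

and let $S(\varnothing)\doteq0$. Thus $S\ge0$ and $C(t)=S([0,t])$.

**LEMMA 2.2.** *Let $J$ be a bounded interval with least element $r\ge0$, and suppose that*

$$\sup_J\phi-a\le\inf_J\phi. \tag{2.1}$$

*Then*

$$S\big([0,r)\cup J\big)=\Big(S([0,r))\wedge\inf_J\phi\Big)\vee\Big(\sup_J\phi-a\Big). \tag{2.2}$$

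PROOF. Split the supremum defining the left-hand side at $r$. The terms with $s<r$ contribute $S([0,r))\wedge\inf_J\phi$. (If $r=0$, there are no such terms and this quantity is $0$.) For $s\in J$, condition (2.1) and $\phi\ge0$ give $(\phi(s)-a)^+\le\inf_J\phi$. The inner infimum is therefore redundant, and these terms contribute $(\sup_J\phi-a)^+$. The positive part can be dropped because the first contribution is nonnegative. $\square$

PROOF OF PROPOSITION 1.3. In (1.3), every term is at most $\phi(t)$, and the term $s=t$ equals $(\phi(t)-a)^+$. So $(\phi-a)^+\le C\le\phi$, that is, $0\le\bar\phi\le a\wedge\phi$.

Set $t_0\doteq0$ and

$$t_{k+1}\doteq(t_k+1)\wedge\inf\{t>t_k:|\phi(t)-\phi(t_k)|>a/2\}.$$

By right-continuity, $t_{k+1}>t_k$, and either $t_{k+1}=t_k+1$ or $|\phi(t_{k+1})-\phi(t_k)|\ge a/2$. Since $\phi$ has left limits, $t_k\to\infty$. The intervals $I_k\doteq[t_k,t_{k+1})$ thus partition $[0,\infty)$, and each of them satisfies (2.1).

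Let $c_k\doteq S([0,t_k))$, so that $c_0=0$. Lemma 2.2 with $J=[t_k,t]$ gives

$$C(t)=\Big(c_k\wedge\inf_{[t_k,t]}\phi\Big)\vee\Big(\sup_{[t_k,t]}\phi-a\Big),\qquad t\in I_k. \tag{2.3}$$

With $J=I_k$, the same lemma identifies $c_{k+1}$ as the limit of the right-hand side of (2.3) as $t\uparrow t_{k+1}$. Hence

$$c_{k+1}=C(t_{k+1}-). \tag{2.4}$$

For each $k$ there are two cases.

*Case 1: $c_k\le\inf_{I_k}\phi$.* Then (2.3) reads

$$C(t)=c_k\vee\sup_{[t_k,t]}(\phi-a),\qquad t\in I_k.$$

By Lemma 2.1, $C(t)=c_k+\mu_k([t_k,t])$ on $I_k$, where $\mu_k$ is a nonnegative measure on $I_k$ carried by $\{C=\phi-a\}=\{\bar\phi=a\}$.

*Case 2: $c_k>\inf_{I_k}\phi$.* Then the first parenthesis in (2.3) is at least $\inf_{I_k}\phi$, so by (2.1) it dominates the second. Thus

$$C(t)=c_k\wedge\inf_{[t_k,t]}\phi,\qquad t\in I_k.$$

By Lemma 2.1 with $f=-\phi$ and $c=-c_k$, we have $C(t)=c_k-\mu_k([t_k,t])$ on $I_k$, where $\mu_k$ is a nonnegative measure on $I_k$ carried by $\{C=\phi\}=\{\bar\phi=0\}$.

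By (2.4), $\mu_k$ has total mass $c_{k+1}-c_k$ in Case 1 and $c_k-c_{k+1}$ in Case 2. Let $C_u(t)$ be the sum of $\mu_k(I_k\cap[0,t])$ over the indices $k$ in Case 1, and let $C_\ell(t)$ be the corresponding sum for Case 2. Only finitely many $I_k$ meet $[0,t]$, so $C_u,C_\ell\in\mathcal I[0,\infty)$, and their measures are carried by the required sets. Telescoping gives $C=C_u-C_\ell$. $\square$

## 3. Proof of Theorem 1.4.

*Existence and the formula.* Let $\phi\doteq\Gamma_0(\psi)=\psi+\eta$ as in (1.1). Lemma 2.1, with $I=[0,\infty)$, $f=-\psi$ and $c=0$, shows that $\eta\in\mathcal I[0,\infty)$ and that $d\eta$ is carried by $\{\phi=0\}$. Since $\eta\ge-\psi$, we have $\phi\in\mathcal D_+[0,\infty)$. By Proposition 1.3,

$$\bar\phi\doteq\Lambda_a(\phi)=\psi+(\eta+C_\ell)-C_u$$

belongs to $\mathcal D[0,\infty)$ and satisfies $0\le\bar\phi\le a\wedge\phi$. In particular, $\{\phi=0\}\subset\{\bar\phi=0\}$. Hence (1.2) holds with $\bar\eta_\ell\doteq\eta+C_\ell$ and $\bar\eta_u\doteq C_u$, and $(\bar\phi,\bar\eta_\ell-\bar\eta_u)$ is a solution.

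*Uniqueness.* Let $(\bar\phi,\bar\eta)$ and $(\bar\phi',\bar\eta')$ be two solutions for $\psi$, and set $g\doteq\bar\eta-\bar\eta'=\bar\phi-\bar\phi'$. Then

$$dg=(d\bar\eta_\ell+d\bar\eta_u')-(d\bar\eta_u+d\bar\eta_\ell').$$

By (1.2), the first measure in parentheses is carried by $\{g\le0\}$ and the second by $\{g\ge0\}$. Therefore $g\,dg\le0$. Since $g(0-)=0$, integration by parts yields

$$g(t)^2=2\int_{[0,t]}g(s)\,dg(s)-\sum_{s\in[0,t]}\big(g(s)-g(s-)\big)^2\le0$$

for every $t\ge0$. Thus $g=0$, and the two solutions coincide. $\square$
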